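\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}

\title{Adding machines and groupoid $C^{*}$-algebras with prescribed $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putnam showed that any simple, acyclic dimension group and any countable,
torsion-free abelian group are the $K$-groups of a tracially AF algebra
which comes from a minimal, amenable, \'{e}tale equivalence relation on a
Cantor set. We give a short, elementary proof. An adding machine on the
tails of a Bratteli diagram exhibits the algebra as an inductive limit of
circle algebras. Both the $K$-theory and the tracial approximation are
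then read off from a single connecting map.
\end{abstract}

\section{Introduction}
\label{intro}

Tracially AF algebras are among the best understood objects of the
Elliott program. Following Lin \cite{Lin1}, a simple, unital
$C^{*}$-algebra $A$ is \emph{tracially AF} if, whenever
$\mathcal{F} \subseteq A$ is finite, $\epsilon > 0$ and $a \in A$ is
positive and non-zero, some finite-dimensional $C^{*}$-subalgebra $F$,
with unit $1_{F}$, has these properties:
\begin{enumerate}
\item $\Vert 1_{F} f - f 1_{F} \Vert < \epsilon$ for $f \in \mathcal{F}$;
\item $\mathrm{dist}(1_{F} f 1_{F}, F) < \epsilon$ for $f \in \mathcal{F}$;
\item $1 - 1_{F}$ is unitarily equivalent to a projection in
$\overline{aAa}$.
\end{enumerate}
(The form used in \cite{Put} is the case in which $a$ is a projection.)
The separable, nuclear ones which satisfy the Universal Coefficient
Theorem are determined by their ordered $K$-theory \cite{Lin2}. One would
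like dynamical models for them, and equivalence relations on a Cantor set
are the simplest candidates.

An equivalence relation $R$ on a Cantor set $X$ is a groupoid under
$(x,y)(y,z) = (x,z)$. It is \emph{\'{e}tale} when it carries a locally
compact, Hausdorff groupoid topology in which both coordinate projections
are local homeomorphisms, and \emph{minimal} when all its classes are
dense. It is \emph{amenable} if there are non-negative
$g_{l} \in C_{c}(R)$ with $\sum_{z} g_{l}(x,z) = 1$ for all $x$, such that
$\sum_{z} \vert g_{l}(x,z) - g_{l}(y,z) \vert \to 0$ uniformly for $(x,y)$
in compact subsets of $R$ \cite{ADR}.

We write $C^{*}(R)$ for the reduced completion of the convolution algebra
$C_{c}(R)$; for amenable $R$ it agrees with the full one \cite{ADR}. We
need two basic facts about it \cite{Ren}. Restriction to the diagonal
extends to a faithful conditional expectation
$\Delta : C^{*}(R) \to C(X)$. Also, if a function is supported in an open
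set on which both projections are injective, its $C^{*}$-norm is its
supremum norm.

Our aim is a simple proof of the main theorem of \cite{Put}. Dimension
groups are countable, and acyclic means not cyclic.

\begin{thm}[Putnam]
\label{main}
Suppose that $G_{0}$ is a simple, acyclic dimension group with order unit
and that $G_{1}$ is a countable, torsion-free abelian group. Then some
\'{e}tale equivalence relation $R$ on a Cantor set has the following
properties:
\begin{enumerate}
\item it is minimal;
\item it is amenable;
\item $K_{0}(C^{*}(R))$ and $G_{0}$ are isomorphic as ordered groups with
order unit;
\item $K_{1}(C^{*}(R))$ and $G_{1}$ are isomorphic;
\item $C^{*}(R)$ is tracially AF.
\end{enumerate}
\end{thm}

Here is the idea. In a Bratteli diagram for $G_{0}$, we arrange a few
parallel edges in pairs, to serve as binary digits, and leave the others
idle. Adding $1$, with a signed carry, defines a homeomorphism of the
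paths leaving each vertex. Two infinite paths are declared equivalent if
they have tails in the same orbit. The adding machines at level $n$,
together with the usual matrix units, generate a sum $A_{n}$ of matrix
algebras over circles and points. The rule for carrying says that
$A_{n} \subseteq A_{n+1}$, with the generator $z$ of a circle going to
\[
1 \oplus \cdots \oplus 1 \oplus
\begin{pmatrix} 0 & z^{\pm 1} \\ 1 & 0 \end{pmatrix}
\oplus \cdots \oplus
\begin{pmatrix} 0 & z^{\pm 1} \\ 1 & 0 \end{pmatrix}.
\]
The size of this matrix gives the map on $K_{0}$, and its determinant
gives the map on $K_{1}$. Discarding the $2 \times 2$ blocks, of which
there are very few, leaves a finite-dimensional algebra.

We now describe what is owed to earlier work. Apart from the signs, the
relation is Putnam's (see Remark \ref{compare}), and so is the idea of
cutting away the paired edges. His computation of the $K$-theory rests on
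an excision theorem for relative $K$-groups. The order on $K_{0}$ and the
tracial approximation are then obtained using invariant measures and
traces.

Adding machines on graphs are the self-similar actions which Exel and
Pardo \cite{EP} found behind Katsura's algebras \cite{Kat}. Hume and
Whittaker \cite{HW} connected these actions with a related construction
of Putnam's, for shifts of finite type. The closest alternative to
\cite{Put} that we know is due to Ortega \cite[Section 3]{Ort}. He uses
such actions on Bratteli diagrams to obtain minimal, amenable, principal
groupoids whose algebras are simple limits of circle algebras with
prescribed $K$-theory, and he notes the resemblance to \cite{Put}. His
argument draws on the structure theory of \cite{EP} and the $K$-theory
computation of \cite{Kat}. His actions are pseudo-free, which excludes
idle edges. Limits of circle algebras also arise from the rank-two
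Bratteli diagrams of \cite{PRRS}, and connecting maps with many point
evaluations are familiar from Goodearl's algebras \cite{Goo}. Li \cite{Li}
realizes far more general invariants by twisted groupoids, but his unit
spaces have positive dimension when $G_{1} \neq 0$.

Our contribution is the proof. We keep the idle edges, locate the nested
circle algebras directly inside $C^{*}(R)$, and choose the diagram so that
the tracial approximation is made in one step. No excision, exact
sequences, traces, theory of self-similar actions or classification
results are needed. Besides the facts recalled above, we use only the
existence of Bratteli diagrams for dimension groups \cite{Eff} and
textbook $K$-theory \cite{Bla}.

Section \ref{groupoids} constructs $R$ and proves parts 1 and 2 of the
theorem. Parts 3 and 4 are proved in Section \ref{K}, and part 5 in
Section \ref{TAF}.

\section{Groupoids}
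\label{groupoids}

A Bratteli diagram has finite, non-empty vertex sets $V_{n}$, $n \geq 0$,
with $V_{0} = \{ v_{0} \}$, and finite edge sets $E_{n}$, $n \geq 1$. An
edge $e \in E_{n}$ runs from $i(e) \in V_{n-1}$ to $t(e) \in V_{n}$, and
we use $i$ and $t$ for paths as well. The dimension group of the diagram
is the limit of the ordered groups $\Z^{V_{n}}$ under the maps
$v \mapsto \sum_{i(e) = v} t(e)$, with the class of $v_{0}$ as order unit.
It is unchanged by telescoping. Let $P_{n}$ be the set of paths from
$v_{0}$ to $V_{n}$.

Write $G_{1}$ as the union of finitely generated subgroups
$0 = H_{0} \subseteq H_{1} \subseteq \cdots$. Each $H_{n}$ is free; let
$W_{n}$ be a basis. Define integers $b(v,w)$ and $N_{n}$ by
\[
v = \sum_{w \in W_{n+1}} b(v,w)\, w \quad (v \in W_{n}),
\qquad
N_{n} = 2 \sum_{v \in W_{n},\, w \in W_{n+1}} \vert b(v,w) \vert .
\]

\begin{lemma}
\label{diagram}
The group $G_{0}$, with its order unit, has a Bratteli diagram in which,
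for every $n \geq 0$, we have $\# V_{n} \geq \# W_{n}$, and each vertex of
$V_{n}$ is joined to each vertex of $V_{n+1}$ by at least
$2 + N_{n} \cdot \# P_{n}$ edges.
\end{lemma}

\begin{proof}
Being simple, $G_{0}$ has a diagram in which any two vertices on
consecutive levels are joined \cite{Eff}. Since $G_{0}$ is not cyclic,
$\# E_{n} \geq 2$ infinitely often. After telescoping, any two such
vertices are joined by at least two edges, and $\# E_{n} \to \infty$.

Put a new vertex in the middle of every edge, and telescope to $v_{0}$
and the new vertices. The sizes of the levels now tend to infinity. For
fixed $n$, so does the least number of paths from a vertex on level $n$
to a vertex on level $m$, as $m \to \infty$. Telescope once more, choosing
the levels one at a time. As $\# P_{n}$ depends only on the levels already
chosen, any sufficiently distant level will serve as $V_{n+1}$.
\end{proof}

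Fix such a diagram, identify $W_{n}$ with a subset of $V_{n}$, and let
$W = \bigcup_{n} W_{n}$. For $v \in W_{n}$ and $w \in W_{n+1}$, choose
$\vert b(v,w) \vert$ disjoint pairs $\{ e^{0}, e^{1} \}$ of edges from $v$
to $w$. Call these edges \emph{active} and all others \emph{idle}. Thus
$E_{n+1}$ has $N_{n}$ active edges. Let $e \mapsto \bar{e}$ exchange the
two edges of each pair and fix the idle edges. Define the \emph{carry} by
$c(e^{1}) = \mathrm{sign}\, b(v,w)$, with $c = 0$ on the edges $e^{0}$ and
on the idle edges.

Let $X_{v}$ be the space of infinite paths starting at $v$, with the
product topology, and let $X = X_{v_{0}}$. Since every edge has a parallel
edge, $X$ is a Cantor set. For $p \in P_{n}$, let $U(p) = p X_{t(p)}$ be
the cylinder set of $p$. The \emph{adding machine}
$\varphi : X_{v} \to X_{v}$ is defined, for all $v$ at once, by
\begin{equation}
\label{add}
\varphi(e x) = \bar{e}\, \varphi^{c(e)}(x).
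\end{equation}
To make sense of this, apply it first to finite paths, starting from the
identity on paths of length zero. By induction on $m$, it defines a
permutation of the paths of length $m$ which preserves both endpoints and
commutes with deleting the last edge. Hence it defines a homeomorphism of
each $X_{v}$.

\begin{lemma}
\label{machine}
Let $v$ be a vertex and let $k \in \Z$.
\begin{enumerate}
\item For each finite path $r$ starting at $v$, there are a path $r'$ with
the same endpoints and an integer $k'$ with
$\vert k' \vert \leq \vert k \vert$, such that
$\varphi^{k}(r x) = r' \varphi^{k'}(x)$ for all $x \in X_{t(r)}$.
\item The set of fixed points of $\varphi^{k}$ in $X_{v}$ is open.
\item If $v \notin W$, then $\varphi$ is the identity on $X_{v}$. If
$v \in W$, then $\varphi$ has an infinite orbit in $X_{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single edge, part 1 follows by iterating (\ref{add}) or its inverse,
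$\varphi^{-1}(e x) = \bar{e}\, \varphi^{-c(\bar{e})}(x)$, since
$\vert c \vert \leq 1$. The general case follows by induction on the
length of $r$.

If $e$ is idle, $\varphi$ fixes every path $ex$. If $e$ is active, then
$\varphi$ replaces the first edge by its partner and
$\varphi^{2}(ex) = e \varphi^{\pm 1}(x)$. So for active $e$,
\begin{equation}
\label{halve}
\varphi^{k}(ex) = ex
\quad \Longleftrightarrow \quad
k \text{ is even and } \varphi^{k/2}(x) = x .
\end{equation}
Part 2 is trivial for $k = 0$, and now follows by induction on
$\vert k \vert$, for all $v$ at once.

If $v \notin W$, every edge leaving $v$ is idle. If $v \in W_{n}$, then
$v \neq 0$ in $H_{n+1}$, so some active edge leads from $v$ to $W_{n+1}$.
Continuing, we get an infinite path of active edges. If $\varphi^{k}$
fixes this path, then by (\ref{halve}) every power of $2$ divides $k$, so
$k = 0$.
\end{proof}

\begin{defn}
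For $p, q \in P_{n}$ with $t(p) = t(q)$, and $k \in \Z$, let
\[
\gamma^{k}_{p,q} = \{ (p \varphi^{k}(x), q x) \mid x \in X_{t(q)} \}
\subseteq X \times X .
\]
We call this a basic set of level $n$. Let $R$ be the union of the basic
sets of all levels.
\end{defn}

Basic sets of the same level satisfy
\begin{equation}
\label{mult}
(\gamma^{k}_{p,q})^{-1} = \gamma^{-k}_{q,p},
\qquad
\gamma^{k}_{p,q}\, \gamma^{l}_{p',q'} =
\begin{cases}
\gamma^{k+l}_{p,q'} & \text{if } q = p', \\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}
In the notation of Lemma \ref{machine}, the part of $\gamma^{k}_{p,q}$
whose second coordinate lies in $U(qr)$ is the basic set
$\gamma^{k'}_{pr',qr}$. We call it a \emph{piece} of $\gamma^{k}_{p,q}$.
A basic set is the disjoint union of its finitely many pieces of any given
later level.

\begin{thm}
\label{etale}
The basic sets are a base of compact open sets for a topology in which $R$
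is a minimal, amenable, \'{e}tale equivalence relation.
\end{thm}

\begin{proof}
Passing to pieces lets us work at a common level, so (\ref{mult}) shows
that $R$ is an equivalence relation. It contains tail equivalence, whose
classes are dense because any two vertices on consecutive levels are
joined. So $R$ is minimal.

Suppose that $(x,y)$ lies in basic sets $\gamma$ and $\gamma'$. Their
pieces containing $(x,y)$ at a common level have the form
$\gamma^{k}_{p,q}$ and $\gamma^{l}_{p,q}$, where $y = qy'$ and
$\varphi^{k}(y') = \varphi^{l}(y')$. By part 2 of Lemma \ref{machine},
$\varphi^{k} = \varphi^{l}$ near $y'$. Hence some piece of $\gamma$
contains $(x,y)$ and lies in $\gamma'$. It follows that the basic sets are
a base for a topology, and that the pieces of $\gamma$ are a base for the
relative topology on $\gamma$. So the second projection maps each
$\gamma^{k}_{p,q}$ homeomorphically onto $U(q)$.

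Inversion permutes the basic sets, so it is a homeomorphism, and the first
projection is a local homeomorphism too. As both projections are
continuous, $R$ is Hausdorff. For continuity of the product, let
$(x,y), (y,z) \in R$. Every neighbourhood of $(x,z)$ contains a
neighbourhood $\gamma^{k}_{p,q}$ of so late a level that $(y,z)$ lies in
some $\gamma^{l}_{p',q}$. Then $(x,y) \in \gamma^{k-l}_{p,p'}$, and
$\gamma^{k-l}_{p,p'} \gamma^{l}_{p',q} = \gamma^{k}_{p,q}$.

For amenability, fix a path $p_{v}$ from $v_{0}$ to each vertex $v$.
Writing $\chi$ for characteristic functions, put
\[
g_{l} = \frac{1}{l} \sum_{q \in P_{l}} \sum_{j=1}^{l}
\chi\bigl( \gamma^{-j}_{q, p_{t(q)}} \bigr) \in C_{c}(R).
\]
For $q \in P_{l}$, the function $g_{l}(qx, \cdot)$ is the average of the
point masses at $p_{t(q)} \varphi^{j}(x)$, $1 \leq j \leq l$. In
particular, it sums to $1$. If $\gamma^{k}_{p,q}$ has level at most $l$,
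each of its elements has the form $(p' \varphi^{k'}(x), q'x)$ with
$p', q' \in P_{l}$, $t(p') = t(q')$ and
$\vert k' \vert \leq \vert k \vert$. The averages belonging to its two
coordinates differ by a shift of $j$ by $k'$, so their $\ell^{1}$-distance
is at most $2 \vert k \vert / l$. Since finitely many basic sets cover any
compact set, $R$ is amenable.
\end{proof}

\section{$K$-theory}
\label{K}

Let $A = C^{*}(R)$ and $u^{k}_{p,q} = \chi(\gamma^{k}_{p,q})$. These
elements multiply, and have adjoints, according to (\ref{mult}). Let
$A_{n}$ be the closed span of those of level $n$, and let
$B_{n} \subseteq A_{n}$ be the span of those with $k = 0$. Both are
$C^{*}$-subalgebras containing the unit of $A$. Decomposing basic sets
into pieces shows that $A_{n} \subseteq A_{n+1}$ and
$B_{n} \subseteq B_{n+1}$. In particular, by (\ref{add}),
\begin{equation}
\label{connect}
u^{0}_{p,q} = \sum_{i(e) = t(q)} u^{0}_{pe,qe},
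\qquad
u^{1}_{p,q} = \sum_{i(e) = t(q)} u^{c(e)}_{p\bar{e},qe}.
\end{equation}
Every element of $C_{c}(R)$ is a finite sum of functions supported in
basic sets. Each of these is a uniform limit, and hence a norm limit, of
linear combinations of characteristic functions of pieces. So the
$u^{k}_{p,q}$ have dense span, and $A = \overline{\bigcup_{n} A_{n}}$.

Let $M_{v}$ be the algebra of matrices indexed by the paths from $v_{0}$
to $v$, with matrix units $m_{p,q}$. Let $z$ be the identity function on
the circle $\T$.

\begin{lemma}
\label{circle}
There is an isomorphism
\[
A_{n} \cong \bigoplus_{v \in W_{n}} M_{v} \otimes C(\T)
\; \oplus \bigoplus_{v \in V_{n} \setminus W_{n}} M_{v}
\]
which sends $u^{k}_{p,q}$ to $m_{p,q} \otimes z^{k}$ if $t(p) \in W_{n}$,
and to $m_{p,q}$ otherwise.
\end{lemma}

\begin{proof}
For $v \in V_{n}$, let $u_{v} = u^{1}_{p_{v},p_{v}}$. This is a unitary in
the corner of $A$ with unit $u^{0}_{p_{v},p_{v}}$. The $u^{0}_{p,q}$ are
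matrix units, and
$u^{k}_{p,q} = u^{0}_{p,p_{v}} (u_{v})^{k} u^{0}_{p_{v},q}$ when
$t(p) = v$. Hence
$A_{n} \cong \bigoplus_{v \in V_{n}} M_{v} \otimes C^{*}(u_{v})$.

We apply part 3 of Lemma \ref{machine}. If $v \notin W_{n}$, then $u_{v}$
is the unit of its corner. If $v \in W_{n}$, take $x \in X_{v}$ with
infinite orbit. The state $f \mapsto \Delta(f)(p_{v}x)$ of $C^{*}(u_{v})$
vanishes on $(u_{v})^{k}$ for all $k \neq 0$. It is therefore given by
Haar measure, and the spectrum of $u_{v}$ is all of $\T$.
\end{proof}

\begin{prop}
\label{Kgroups}
We have $K_{0}(A) \cong G_{0}$, as ordered groups with order unit, and
$K_{1}(A) \cong G_{1}$.
\end{prop}

\begin{proof}
Projections in matrices over $C(\T)$ are classified by their rank. So
$K_{0}(A_{n}) = \Z^{V_{n}}$ with its usual order, and $v$ is the class of
$u^{0}_{p,p}$ for any $p$ ending at $v$. By the first formula in
(\ref{connect}), the inclusion $A_{n} \subseteq A_{n+1}$ induces
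$v \mapsto \sum_{i(e) = v} t(e)$. The class of $1$ is $v_{0}$. By
continuity of $K$-theory, $K_{0}(A)$ is the dimension group of the
diagram, with its order and order unit.

Taking the winding number of the determinant in each circle summand
identifies $K_{1}(A_{n})$ with $\Z^{W_{n}} = H_{n}$. The basis element $v$
is the class of the unitary $1 - u^{0}_{p,p} + u^{1}_{p,p}$, where
$t(p) = v$. Consider the component of this unitary in the summand of
$A_{n+1}$ at $w \in W_{n+1}$. By the second formula in (\ref{connect}), it
is the direct sum of an identity matrix and $\vert b(v,w) \vert$ blocks
\[
\begin{pmatrix} 0 & z^{\mathrm{sign}\, b(v,w)} \\ 1 & 0 \end{pmatrix},
\]
one with rows and columns $pe^{0}, pe^{1}$ for each pair of edges from $v$
to $w$. Its determinant is $\pm z^{b(v,w)}$. Thus
$K_{1}(A_{n}) \to K_{1}(A_{n+1})$ is the inclusion
$H_{n} \subseteq H_{n+1}$, and $K_{1}(A) \cong \bigcup_{n} H_{n} = G_{1}$.
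\end{proof}

\begin{rem}
\label{compare}
When all $b(v,w) \geq 0$, the edges $e^{0}$ and $e^{1}$ form the two
embedded diagrams of \cite{Put}, and $R$ is the relation constructed
there. Putnam considers circle subalgebras in \cite[Remark 3.6]{Put}, but
leaves open whether they approximate the whole algebra. His unitaries
perform the carry without exchanging the paired edges. It is the exchange
in (\ref{add}) that makes our algebras $A_{n}$ nested.
\end{rem}

\section{Tracially AF}
\label{TAF}

Equivalence of projections will mean Murray--von Neumann equivalence. The
algebras $A_{n}$ have stable rank one, and hence so does $A$. Therefore
equivalent projections in $A$ are unitarily equivalent
\cite[Sections 6.4 and 6.5]{Bla}. We begin with a standard compression
argument for principal groupoids.

\begin{lemma}
\label{compress}
If $a \in A$ is positive and non-zero, then for all large $n$ there is
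$s \in P_{n}$ such that $u^{0}_{s,s}$ is equivalent to a projection in
$\overline{aAa}$.
\end{lemma}

\begin{proof}
As $\Delta$ is faithful, we may scale $a$ so that $\Delta(a)(x) = 1$ for
some $x \in X$. Choose a linear combination $f$ of the $u^{k}_{p,q}$ with
$\Vert a - f \Vert < 1/2$. Then $\vert f(x,x) - 1 \vert < 1/2$.

Let $s$ consist of the first $n$ edges of $x$, and let $\gamma$ be a basic
set. If $(x,x) \notin \gamma$, then $\gamma$, being compact in
$X \times X$, misses $U(s) \times U(s)$ for large $n$. If
$(x,x) \in \gamma$, then $\gamma$, being open in $R$, contains
$\gamma^{0}_{s,s}$ for large $n$; as it is the graph of a bijection, it
contains no other point of $U(s) \times U(s)$. Hence, for large $n$, the
projection $\pi = u^{0}_{s,s}$ satisfies $\pi f \pi = f(x,x) \pi$.

It follows that $h = \pi a \pi$ has $\Vert h - \pi \Vert < 1$, so $h$ is
invertible in $\pi A \pi$. The element $\theta = a^{1/2} h^{-1/2}$
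satisfies $\theta^{*} \theta = \pi$ and
$\theta \theta^{*} \in \overline{aAa}$.
\end{proof}

\begin{thm}
\label{tracial}
The algebra $A$ is simple and tracially AF.
\end{thm}

\begin{proof}
For $s \in P_{n}$, the rank of $u^{0}_{s,s}$ in the summand $M_{w}$ of
$B_{n+1}$ is the number of edges from $t(s)$ to $w$. By Lemma
\ref{diagram}, this exceeds $N_{n} \cdot \# P_{n}$ for every $w$. In
particular, $u^{0}_{s,s}$ is full in $B_{n+1}$. By Lemma \ref{compress},
every non-zero closed ideal of $A$ contains such a projection, so $A$ is
simple.

Let $\mathcal{F}$, $\epsilon$ and $a$ be as in the definition. Choose $n$
so large that each element of $\mathcal{F}$ is at distance less than
$\epsilon / 2$ from $A_{n}$, and that Lemma \ref{compress} provides a path
$s \in P_{n}$ for $a$. Let $d \in B_{n+1}$ be the characteristic function
of the set of paths in $X$ whose edge in $E_{n+1}$ is active.

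By (\ref{add}), $\varphi$ preserves the set of paths which begin with an
active edge, and fixes every other path. So at level $n$ we have
\[
d\, u^{k}_{p,q} = u^{k}_{p,q}\, d,
\qquad
(1-d)\, u^{k}_{p,q} = (1-d)\, u^{0}_{p,q} .
\]
Thus $d$ commutes with $A_{n}$, and $F = (1-d) A_{n} = (1-d) B_{n}$ is a
finite-dimensional $C^{*}$-algebra with unit $1-d$. The first two
conditions of the definition follow from the choice of $n$.

At most $N_{n} \cdot \# P_{n}$ paths in $P_{n+1}$ end with an active edge.
So in every summand of $B_{n+1}$, the rank of $d$ is less than that of
$u^{0}_{s,s}$. Therefore $d = 1 - 1_{F}$ is equivalent to a subprojection
of $u^{0}_{s,s}$, and hence to a projection in $\overline{aAa}$. This
gives the third condition.
\end{proof}

Theorem \ref{etale}, Proposition \ref{Kgroups} and Theorem \ref{tracial}
together prove Theorem \ref{main}.

\end{document}
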